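# A short proof of the correspondence between Jordan geometries and quadratic Jordan pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram showed that, over any commutative ring, the tangent object of a pointed Jordan geometry is a quadratic Jordan pair, and that every quadratic Jordan pair arises functorially in this way. We give short, complete proofs of both statements. They use no Lie bracket, no density principle, and no case distinction at the primes 2 and 3.

## 1. Introduction

The main result of [B14] has two halves: geometries give Jordan pairs (Theorem 9.4), and Jordan pairs give geometries (Theorem 12.1).

**Previous proofs.** For the first half, [B14] constructs a 3-graded Lie algebra using the theory of Weil spaces [BW], and realizes it by quadratic vector fields. This settles the case without 6-torsion. The general case is referred to the proof of a theorem of Loos on algebraic groups [L79, Theorem 4.1], with Zariski density replaced by a form of Koecher's principle. Those computations are called "fairly long and involved" and are not reproduced.

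For the second half, [B14] uses the existence theorem for generalized projective geometries [B02, Theorem 10.1] when 2 is invertible. Otherwise it defines the inversions through the Tits–Kantor–Koecher algebra and omits the "quite lengthy" verification of the axioms.

I know of no later proof of either half. Related results for Hopf algebras and formal power series are in [F00, BDS].

**What is new.** The contribution is the proof.

- The first half is proved from the axioms alone. Three evident group relations give the identity $Q_{x-Q_xa}=Q_xB(a,x)$, whose coefficients are JP1 and JP3. Differentiating one of the three relations gives JP2.
- For the second half we use a coset space of a group given by generators and relations. Functoriality is then automatic, and the axioms reduce to identities in an affine group. No formula for a general inversion is needed. The only imported results are the textbook rules for the quasi-inverse, stated in §4.1.

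**Credit.** Starting from the exchange relation (2) is Loos's idea [L79]. The operators (13) and Lemma 4 belong to the theory of the projective elementary group [F83, L95]; we prove the lemma here. Their interpretation by quadratic vector fields goes back to Koecher, and is used in [BN] to derive quasi-inverse identities when 6 is invertible. Our presentation is modelled on the Steinberg groups of [LN]. Identities (10) and (11) are classical consequences of the Jordan pair axioms [L75]; here they are used to prove those axioms.

## 2. Definitions and statement

Let $K$ be a commutative unital ring.

**Jordan pairs.** Let $V=(V^+,V^-)$ be a pair of modules with quadratic maps $Q:V^\pm\to\operatorname{Hom}(V^\mp,V^\pm)$. Put
$$Q_{x,z}=Q_{x+z}-Q_x-Q_z,\qquad \{x,a,z\}=D(x,a)z=Q_{x,z}a,$$
$$B(x,a)=1-D(x,a)+Q_xQ_a.$$
Then $V$ is a *(quadratic) Jordan pair* if the following hold in all scalar extensions:

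- **JP1.** $D(x,a)Q_x=Q_xD(a,x)$.
- **JP2.** $D(Q_xa,a)=D(x,Q_ax)$.
- **JP3.** $Q_{Q_xa}=Q_xQ_aQ_x$.

**Geometries** [B14, Definitions 2.1 and 5.1]. Let $R$ be a commutative ring, and let $X$ be a set with a symmetric irreflexive relation $\top$, called transversality. The *charts* are the sets $U_a=\{x:x\top a\}$. An *$R$-geometry* on $X$ has $\top$-preserving bijections $J_a^{xz}$ (inversions) and $r_x^a$ (dilations) of $X$, for $x,z\in U_a$ and $r\in R^\times$. The axioms are as follows.

**(G1)** $J_a^{xz}=J_a^{zx}$ has square 1, fixes $a$, and exchanges $x$ and $z$. Moreover
$$J_a^{xz}J_a^{uv}J_a^{pq}=J_a^{J_a^{xp}(v),\,J_a^{qz}(u)}.$$

**(G2)** For $y\in U_a$, the chart $U_a$ is equipped with an $R$-module structure $(U_a,y)$, with origin $y$ and sum $x+z=J_a^{xz}(y)$. The map $r\mapsto r_y^a$ is an action of $R^\times$ on $X$ extending scalar multiplication. With $L_a^{xz}=J_a^{xz}J_a^{zz}$,
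$$r_x^a(r_y^a)^{-1}=L_a^{x,\,r_y^ax}=L_a^{r_x^ay,\,y}.$$

**(G3)** $J_a^{xx}=J_x^{aa}=(-1)_x^a$ and $r_a^x=(r^{-1})_x^a$.

**(G4)** Inversions and dilations $g$ satisfy $gJ_a^{xz}g^{-1}=J_{ga}^{gx,gz}$. Inversions likewise preserve the dilations and scalar multiplications.

A *Weil algebra* is a commutative $K$-algebra $A=K\oplus\mathring A$, where $\mathring A$ is a nilpotent ideal, free of finite rank over $K$. Morphisms preserve this decomposition.

A *Jordan geometry over $K$* [B14, Definition 7.4] is a family of $A$-geometries $X^A$, functorial in the Weil algebra $A$, satisfying two conditions. Write $\pi:X^A\to X^K$ for the projection, and regard $X^K$ as a subset of $X^A$.

**(W1)** For $c\in X^K$, the chart of $c$ in $X^A$ is $\pi^{-1}(U_c)$. For a morphism $\phi:A\to A'$ and $y\top c$ in $X^A$, the module $(U_{\phi c},\phi y)$ is the scalar extension of $(U_c,y)$.

**(W2)** For $a,b\top x$ in $X^K$, the inversion $J_x^{ab}$ acts as $-1$ on the tangent space at $x$. That is, in any chart containing $x$, it sends $x+\varepsilon v$ to $x-\varepsilon v$, where $\varepsilon^2=0$.

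Condition (W1) spells out that the charts make $X$ a Weil manifold; see [B14, §7.2] and [BW, §1.2]. A *base point* is a transversal pair $(o,o')$ in $X^K$. Morphisms are natural transformations preserving all the structure.

Throughout, $\varepsilon,\delta,\tau$ are newly adjoined variables with $\varepsilon^2=\delta^2=\tau^3=0$.

**Theorem.**

1. *In a pointed Jordan geometry over $K$, put $V^+=(U_{o'},o)$ and $V^-=(U_o,o')$. The formulas*
$$L_o^{\varepsilon a,o'}(x)=x+\varepsilon Q_xa,\qquad L_{o'}^{\varepsilon x,o}(a)=a+\varepsilon Q_ax$$
*make $(V^+,V^-)$ a Jordan pair, which depends functorially on the geometry.*
2. *There is a functor $V\mapsto X(V)$ from Jordan pairs to pointed Jordan geometries such that the Jordan pair of $X(V)$ is naturally isomorphic to $V$.*
3. *If $(o,o',e)$ is pairwise transversal, then $V^+$ is a unital quadratic Jordan algebra with unit $e$ and quadratic operators $Q_xQ_e^{-1}$. Conversely, let $E\ne0$ be a unital quadratic Jordan algebra. Then $X(E,E)$ has a quotient, functorial for unital homomorphisms, with a pairwise transversal triple whose algebra is $E$.*

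Both signs of $Q$ occur in [B14, §9]. The two resulting pairs are isomorphic through $(1,-1)$.

Part 3 is the precise form of the last sentence of [B14, Theorem 12.1]. The triple cannot be required to lie in $X(E,E)$ itself, for any functor as in part 2. Indeed, the homomorphism $(E,E)\to0$ would send $e$ to a point transversal to both $o$ and $o'$ in a geometry with $U_{o'}=\{o\}$. This would give $o\top o$.

## 3. From geometries to Jordan pairs

We work over an arbitrary Weil algebra $A$, with $x,z,v\in V_A^+$ and $a,b\in V_A^-$. Every statement has a mirror image with $+$ and $-$ exchanged. All constructions commute with morphisms of Weil algebras, which justifies substitutions such as $\varepsilon\mapsto r\varepsilon$.

### 3.1. The exchange relation

Put $t_x=L_{o'}^{x,o}$, $t_a=L_o^{a,o'}$ and $\lambda_r=r_o^{o'}$. By (G1), $t_xt_z=t_{x+z}$, $t_x(o)=x$ and $t_x(o')=o'$. Thus we have two groups of translations $T^\pm\cong V_A^\pm$.

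Let $H$ be the group of products of inversions that fix $o$ and $o'$. By (G4), its elements act linearly on $V_A^\pm$ and commute with the $\lambda_r$. For $h\in H$ and $u\in V_A^\pm$, (G3) and (G4) give
$$\lambda_rt_x\lambda_r^{-1}=t_{rx},\qquad \lambda_rt_a\lambda_r^{-1}=t_{r^{-1}a},\qquad ht_uh^{-1}=t_{hu}.\tag{1}$$
(Linearity needs (G4) only for unit scalars: the units $1+\varepsilon r$ give $\varepsilon h(rx)=h(\varepsilon rx)=\varepsilon r\,h(x)$.)

Call $(x,a)$ *admissible* if $x\top(-a)$. Applying $\lambda_{-1}$ shows that this is equivalent to $a\top(-x)$. It says exactly that
$$x^a:=t_a(x)\in V_A^+,\qquad a^x:=t_x(a)\in V_A^-.$$
By (W1), admissibility depends only on $(\pi x,\pi a)$. In particular it holds if $\pi x=0$ or $\pi a=0$.

For admissible $(x,a)$, define $h(x,a)$ by
$$t_at_x=t_{x^a}\,h(x,a)\,t_{a^x}.\tag{2}$$
By (1), $(-a)^{-x}=-a^x$. It follows that $h(x,a)=t_{-x^a}t_at_xt_{-a^x}$ fixes both $o$ and $o'$, so it lies in $H$. Conjugating this word by $\lambda_r$, and inverting it, gives
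$$h(rx,a)=h(x,ra)\quad(r\in A^\times),\qquad h(x,a)^{-1}=h(-a,-x).\tag{3}$$
Applying (2) to $z$ gives, whenever $(z,a^x)$ is admissible,
$$(x+z)^a=x^a+h(x,a)\,z^{(a^x)}.\tag{4}$$

**Lemma 1.** *We have $(\varepsilon v)^a=\varepsilon v$. Hence, by (4),*
$$(x+\varepsilon v)^a=x^a+\varepsilon\,h(x,a)v.\tag{5}$$

*Proof.* If $a$ and $v$ are defined over $K$, this is (W2) applied to the two factors of $t_a$.

Keep $a\in V^-$, and let $v=\sum\alpha_iv_i$ with $\alpha_i\in A$ and $v_i\in V^+$. Over $K[\varepsilon_1,\dots,\varepsilon_n]/(\varepsilon_1,\dots,\varepsilon_n)^2$ we have $(\sum\varepsilon_iv_i)^a=\sum\varepsilon_iv_i$, as one sees by killing all variables but one. Now substitute $\varepsilon_i\mapsto\alpha_i\varepsilon$.

Finally, consider the $a\in V_A^-$ for which $t_a$ fixes $\varepsilon V_A^+$ pointwise. They form an additive group that contains $V^-$ and is stable under $A^\times$, by (1). Every $\alpha\in\mathring A$ is a difference of units, $(1+\alpha)-1$, so this group is $V_A^-$. ∎

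### 3.2. The operators $Q$ and $B$

Over each $A$, define $Q$ by $x^{\varepsilon a}=x+\varepsilon Q_xa$.

**Lemma 2.** *$Q_xa$ is $A$-linear in $a$ and $A$-quadratic in $x$. On $V^+_{A[\varepsilon]}$,*
$$h(x,\varepsilon a)=1+\varepsilon D(x,a).\tag{6}$$

*Proof.* Setting $\varepsilon=0$ or $\delta=0$ shows that
$$x^{\varepsilon a+\delta b}\equiv x+\varepsilon Q_xa+\delta Q_xb\pmod{\varepsilon\delta}.$$
The substitution $(\varepsilon,\delta)\mapsto(r\varepsilon,s\varepsilon)$ gives linearity in $a$.

The linear map $h(x,\varepsilon a)$ is the identity modulo $\varepsilon$, and $(\varepsilon a)^x=\varepsilon a$ by Lemma 1. So (4) becomes
$$h(x,\varepsilon a)z=z+\varepsilon Q_{x,z}a.$$
This proves (6), and shows that the symmetric expression $Q_{x,z}$ is bilinear.

It remains to prove $Q_{rx}=r^2Q_x$. For a unit $r$, apply $t_{\varepsilon a}\lambda_r=\lambda_rt_{\varepsilon ra}$ to $x$. In particular $Q_{-x}=Q_x$, and then $Q_0=0$ gives $Q_{x,x}=2Q_x$. For nilpotent $s$, expanding $Q_{x+sx}=(1+s)^2Q_x$ now gives $Q_{sx}=s^2Q_x$. For arbitrary $r$ we therefore have $\tau^2Q_{rx}=Q_{\tau rx}=\tau^2r^2Q_x$. ∎

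Thus $Q$ over $A$ is the scalar extension of $Q$ over $K$.

**Lemma 3.** *For admissible $(x,a)$, the element $h(x,a)$ acts as $B(x,a)^{-1}$ on $V_A^+$ and as $B(a,x)$ on $V_A^-$.*

*Proof.* By (2) and Lemma 1,
$$t_{-\varepsilon v}\,t_a\,t_{\varepsilon v}=h(\varepsilon v,a)\,t_{a+\varepsilon Q_av}.\tag{7}$$
Write $h(\varepsilon v,a)=1+\varepsilon N(v,a)$ on $V^+_{A[\varepsilon]}$. We first show that $N=D$.

Projecting (7) from $H\ltimes T^-$ to $H$ shows that $N(v,a)$ is additive in $a$. By (3) and the substitution $\varepsilon\mapsto r\varepsilon$, we have $N(v,ra)=rN(v,a)$ for units $r$. Taking $r=1+\delta$ gives $N(v,\delta a)=\delta N(v,a)$. Together with (6), this yields
$$1+\varepsilon\delta N(v,a)=h(\varepsilon v,\delta a)=1+\varepsilon\delta D(v,a).\tag{8}$$

Now (7), with $-a$ in place of $a$, reads
$$t_{-a}\,t_{\varepsilon v}\,t_a=t_{\varepsilon v}\,h(\varepsilon v,-a)\,t_{\varepsilon Q_av}.\tag{9}$$
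Apply this to $x$. By (5), the left side gives $x+\varepsilon h(x,a)^{-1}v$. The right side gives
$$x+\varepsilon\bigl(v-\{v,a,x\}+Q_xQ_av\bigr)=x+\varepsilon B(x,a)v.$$
The assertion on $V_A^-$ follows from the mirror statement and (3). ∎

### 3.3. Proof of part 1

Let $(x,a)$ be admissible and put $h=h(x,a)$. By (1) and the commutativity of $T^-$,
$$t_{\varepsilon b}\,t_a=t_a\,t_{\varepsilon b},\qquad \lambda_{1+\varepsilon}\,t_a=t_a\,\lambda_{1+\varepsilon}\,t_{-\varepsilon a},\qquad t_{\varepsilon hb}\,h=h\,t_{\varepsilon b}.$$
Apply these relations to $x$, $x$ and $z$ respectively. By (5), the coefficients of $\varepsilon$ give
$$Q_{x^a}=hQ_x,\qquad x^a=h(x-Q_xa),\qquad Q_{hz}\,h=hQ_z.\tag{10}$$

**JP1 and JP3.** For $z=x-Q_xa$, (10) gives $hQ_z=Q_{x^a}h=hQ_xh$. By Lemma 3,
$$Q_{x-Q_xa}=Q_xB(a,x).\tag{11}$$
For arbitrary $x$ and $a$, the pair $(x,\tau a)$ is admissible. The coefficients of $\tau$ and $\tau^2$ in (11) are then
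$$Q_{x,Q_xa}=Q_xD(a,x),\qquad Q_{Q_xa}=Q_xQ_aQ_x.$$
The second identity is JP3. The first, applied to $b$, reads $D(x,b)Q_xa=Q_xD(b,x)a$, which is JP1.

**JP2.** The middle identity of (10) says $B(x,a)x^a=x-Q_xa$. Replace $x$ by $x+\varepsilon v$. By (5) and Lemma 3, the coefficient of $\varepsilon$ is
$$v-\{v,a,x^a\}+\{x,Q_ax^a,v\}=v-\{x,a,v\}.$$
That is,
$$D(x^a-x,a)=D(x,Q_ax^a).$$
Replace $a$ by $\tau a$. Since $x^{\tau a}\equiv x+\tau Q_xa$ modulo $\tau^2$, the coefficient of $\tau^2$ is JP2.

The three identities therefore hold over every Weil algebra. As identities between elements they have total degree at most 7. Substitute linear combinations of elements of $V^\pm$ with indeterminate coefficients $s_i$. Validity over $K[s_1,\dots,s_n]/(s_1,\dots,s_n)^8$ shows that all coefficients agree. Hence the identities hold in every scalar extension.

A morphism of pointed geometries is linear on $V_A^\pm$ and intertwines the translations, so it preserves $Q$. ∎

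## 4. From Jordan pairs to geometries

### 4.1. The quasi-inverse

Let $V$ be a Jordan pair over a commutative ring $R$. The pair $(x,a)$ is *quasi-invertible* if $B(x,a)$ is invertible. In this section $x^a$ denotes the quasi-inverse $B(x,a)^{-1}(x-Q_xa)$. We use the following facts from [L75, §3], for quasi-invertible $(x,a)$.

**(F1)** The pair $(a,x)$ is quasi-invertible, and $k(x,a):=(B(x,a)^{-1},B(a,x))$ is an automorphism of $V$.

**(F2)** We have $(x^a)^b=x^{a+b}$ and $(x+z)^a=x^a+B(x,a)^{-1}z^{(a^x)}$. In each formula, one side is defined if and only if the other is.

**(F3)** Homomorphisms and scalar extensions preserve quasi-invertibility and quasi-inverses.

If $I$ is a nilpotent ideal of $R$ and $x\in IV^+$, then $(x,a)$ is quasi-invertible for all $a$, and $x^a\in IV^+$. This is immediate from the definition, as are the formulas
$$(\varepsilon v)^a=\varepsilon v,\qquad x^{\varepsilon a}=x+\varepsilon Q_xa,\qquad(-x)^{-a}=-x^a.\tag{12}$$

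### 4.2. A representation

Write $t_x,t_a$ for the elements of the two factors of the free product $V^+*V^-$. For quasi-invertible $(x,a)$, define the word
$$h(x,a)=t_{-x^a}\,t_a\,t_x\,t_{-a^x},$$
so that (2) holds by definition. Its inverse is the mirror word $h(-a,-x)$.

Let $\operatorname{Der}V$ be the module of pairs $d=(d^+,d^-)$ of endomorphisms such that $1+\varepsilon d$ is an automorphism of $V_{R[\varepsilon]}$. It contains $(1,-1)$. By (F1) for $(x,\varepsilon b)$, it also contains
$$\Delta(x,b)=(D(x,b),-D(b,x)).$$
On $M=V^+\oplus\operatorname{Der}V\oplus V^-$ define, for $k\in\operatorname{Aut}V$,
$$\begin{aligned}
(v,d,b)\cdot t_x&=(v+dx+Q_xb,\ d+\Delta(x,b),\ b),\\
(v,d,b)\cdot t_a&=(v,\ d-\Delta(v,a),\ b+da+Q_av),\\
(v,d,b)\cdot k&=(k^{-1}v,\ k^{-1}dk,\ k^{-1}b).
\end{aligned}\tag{13}$$
The relation $t_xt_z=t_{x+z}$ holds on $M$ because $Q_{x+z}=Q_x+Q_{x,z}+Q_z$. The relation $kt_uk^{-1}=t_{ku}$ holds by transport of structure. So (13) is a right action of $(V^+*V^-)\rtimes\operatorname{Aut}V$.

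**Lemma 4.** *The word $h(x,a)$ acts on $M$ as $k(x,a)$ does.*

*Proof.* View $\xi=(v,d,b)$ as a vector field on $V^+\sqcup V^-$:
$$\xi(z)=v+dz+Q_zb\quad(z\in V^+),\qquad \xi(c)=b+dc+Q_cv\quad(c\in V^-).$$
View $t_a$ as the partial bijection given by $c\mapsto c+a$ and $z\mapsto z^a$, and similarly for $t_x$. By (F2), the inverse of $t_u$ is $t_{-u}$.

We claim that (13) is pull-back of vector fields:
$$g\bigl(p+\varepsilon(\xi\cdot g)(p)\bigr)=g(p)+\varepsilon\,\xi(g(p))\tag{14}$$
for each generator $g$ and each point $p$ of its domain, in any scalar extension. This is clear for $g\in\operatorname{Aut}V$, so by symmetry take $g=t_a$. For $p=c\in V^-$ it is the expansion of $\xi(c+a)$.

For $p=z\in V^+$, (F2) and (12) turn (14) into
$$(\xi\cdot t_a)(z)=B(z,a)\,\xi(z^a).$$
This is additive in $\xi$, so three cases suffice.

- For $\xi=(v,0,0)$ it is the definition of $B(z,a)$.
- For $\xi=(0,0,b)$, (14) says $(z^{\varepsilon b})^a=(z^a)^{\varepsilon b}$, which follows from (F2).
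- For $\xi=(0,d,0)$, (14) says $(z+\varepsilon dz)^{a+\varepsilon da}=(1+\varepsilon d)z^a$, by (F2) and (12). This holds because $1+\varepsilon d$ is an automorphism.

So (14) holds for generators, and hence for words.

Over $R[\varepsilon,\delta]$, call a point *small* if it vanishes modulo $(\varepsilon,\delta)$. For small $z$, (F2) gives
$$h(x,a)(z)=\bigl(x+z^{-a^x}\bigr)^a-x^a=B(x,a)^{-1}z.$$
Likewise the inverse word $h(-a,-x)$ sends a small $c$ to $B(a,x)^{-1}c$. Thus $h(x,a)$ and $k(x,a)$ agree on all small points.

By (14), the fields $\xi\cdot h(x,a)$ and $\xi\cdot k(x,a)$ agree at all points $\delta z$ and $\delta c$. A triple $(v,d,b)$ is determined by its values $v+\delta\,dz$ and $b+\delta\,dc$ at those points. ∎

### 4.3. The coset geometry

Form $(V^+*V^-)\rtimes R^\times$, where $\lambda_r$ acts through the automorphism $(r,r^{-1})$. Let $G=G(V)$ be its quotient by the relations
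$$h(x,a)\,t_u\,h(x,a)^{-1}=t_{k(x,a)u},\qquad h(x,a)\lambda_r=\lambda_rh(x,a),\tag{15}$$
for all quasi-invertible $(x,a)$, all $u\in V^\pm$ and all $r\in R^\times$.

Let $T^\pm$ be the image of $V^\pm$, and let $H$ be the subgroup generated by all $h(x,a)$ and $\lambda_r$. Since $H$ normalizes $T^\pm$, the sets $P^\pm=T^\pm H$ are subgroups.

By Lemma 4, $G$ acts on $M$, with $H$ acting through $\operatorname{Aut}V$. So $P^-$ preserves the set of triples with first component 0. But $t_x$ sends $(0,(1,-1),0)$ to a triple with first component $x$. Together with the mirror argument, this gives
$$t_x\in P^-\ \Longrightarrow\ x=0,\qquad t_a\in P^+\ \Longrightarrow\ a=0.\tag{16}$$

Put
$$X=G/P^-\sqcup G/P^+,\qquad o=P^-,\quad o'=P^+.$$
Declare the pairs $\{go,go'\}$, for $g\in G$, to be the transversal ones. Then $U_{o'}=T^+o$ and $U_o=T^-o'$. By (16), these charts are identified with $V^+$ and $V^-$. The stabilizer $P^\pm$ acts on $V^\pm$ by $R$-affine maps, so every chart has a well-defined affine structure, and $G$ preserves these structures.

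Define
$$\begin{aligned}
J_{o'}^{xz}&=t_{x+z}\lambda_{-1},& r_x^{o'}&=t_x\lambda_rt_{-x},\\
J_{o}^{ab}&=t_{a+b}\lambda_{-1},& r_a^{o}&=t_a\lambda_r^{-1}t_{-a}.
\end{aligned}\tag{17}$$
By (15), the first row is equivariant under $P^+$ and the second under $P^-$. They therefore extend uniquely to $G$-equivariant families of inversions and dilations.

We check the axioms. Axiom (G4) holds because the inversions and dilations belong to $G$. By equivariance, (G3) need only be checked at $(o,o')$, where it is visible in (17).

By equivariance and symmetry, (G1) and (G2) need only be checked for the chart $U_{o'}$. There they are the usual identities in the affine group $V^+\rtimes R^\times$. Explicitly, $J_{o'}^{xz}$ has square 1, fixes $o'$, and acts on $V^+$ by $y\mapsto x+z-y$, while
$$J_{o'}^{xz}J_{o'}^{uv}J_{o'}^{pq}=t_{x+z-u-v+p+q}\,\lambda_{-1},$$
$$L_{o'}^{xz}=t_{x-z},\qquad r_x^{o'}(r_y^{o'})^{-1}=t_{(1-r)(x-y)}.$$
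So $X$ is an $R$-geometry. Applying (2) to $o$ gives
$$t_a(x)=x^a\quad\text{for quasi-invertible }(x,a).\tag{18}$$

By (F3), a homomorphism of Jordan pairs or a change of base ring preserves the relations (15). It therefore induces a group homomorphism respecting $P^\pm$, and an equivariant map of coset spaces. This map preserves transversality, the affine structures and (17). Thus the construction is functorial in both $V$ and $R$.

### 4.4. Proof of part 2

Let $V$ be a Jordan pair over $K$. For each Weil algebra $A$, apply §4.3 to $V_A$, obtaining $G^A$ and $X^A$. We identify $G^K$ with its image in $G^A$.

By (12) and (18), $J_o^{ab}(\varepsilon v)=(-\varepsilon v)^{a+b}=-\varepsilon v$. By equivariance and symmetry this proves (W2). The same formulas give $t_{\varepsilon a}(x)=x+\varepsilon Q_xa$, so the tangent pair is $V$.

The scalar extension property in (W1) holds at $(o,o')$ by construction, and hence at every transversal pair. It remains to show that a point of $X^A$ lying over $V^+$ belongs to $V_A^+$. The other charts then follow by symmetry and $G^K$-equivariance.

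In $G^A$, put
$$N^\pm=\{t_u:u\in\mathring A V_A^\pm\},\qquad \Sigma^\pm=G^KN^\pm N^\mp H.$$
The group $H$ normalizes $N^\pm$, and $T^\pm\subset G^KN^\pm$. By (2), $N^-T^+\subset T^+N^-H$. Hence
$$\Sigma^-T^+=G^KN^-T^+H\subset G^KT^+N^-H\subset\Sigma^+.$$
Symmetrically, $\Sigma^+T^-\subset\Sigma^-$. So $\Sigma^+=\Sigma^-$, and this set is stable under right multiplication by $T^+$, $T^-$ and $H$. It is therefore all of $G^A$.

Consequently every point of $G^Ao$ has the form $g(z)$, with $g\in G^K$ and $z\in\mathring AV_A^+$. This point lies over $go$. If $go=y\in V^+$, then $g=t_yt_ah$ with $a\in V^-$ and $h\in H$. By (18),
$$g(z)=y+(hz)^a\in V_A^+.$$
This proves (W1), and $X(V)=(X^A)_A$ is the required geometry. ∎

**Remark.** Transversality in $X(V)$ is the expected one. By (18) and Lemma 3, $x\top(-a)$ if and only if $(x,a)$ is quasi-invertible.

## 5. Unit elements: proof of part 3

We use the standard dictionary from [L75, §1]. A unital quadratic Jordan algebra $E$ gives a Jordan pair $(E,E)$ with $Q_1=\mathrm{id}$. Conversely, if $Q_e$ is invertible in a Jordan pair, then $V^+$ is a unital quadratic Jordan algebra with unit $e$ and operators $Q_xQ_e^{-1}$.

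**From a triple to an algebra.** Let $(o,o',e)$ be pairwise transversal and put $j=J_e^{oo'}$. By (G4), $j$ restricts to a linear isomorphism $V^+\to V^-$, and $jt_vj=t_{jv}$. By (W2),
$$e+\varepsilon Q_e(jv)=j\,t_{\varepsilon v}\,j(e)=j(e+\varepsilon v)=e-\varepsilon v.$$
So $Q_e=-j^{-1}$ is invertible, as required.

**From an algebra to a triple.** Let $V=(E,E)$ with $E\neq0$. Write $u\mapsto\bar u$ for the exchange of the two copies of $E$. Let $e=1\in V^+$ and $w=t_et_{\bar e}t_e$. We compute the action of $w$ on $M$, identifying the two copies in the formulas.

JP1 gives $D(1,b)=D(b,1)$, so we may put $\Delta_b=\Delta(1,b)=\Delta(b,1)$. It also follows that $\{p,y,1\}=\{p,1,y\}$. Let $d$ be a derivation and $p=d^+1$. Applying $d$ to $Q_1y=y$ gives $d^+-d^-=D(p,1)$, and hence $d^-1=-p$.

By (13), the three factors of $w$ act successively as
$$\begin{aligned}
(v,d,b)&\mapsto(v+p+b,\ d+\Delta_b,\ b)\\
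&\mapsto(v+p+b,\ d-\Delta_{v+p},\ v)\\
&\mapsto(b,\ d-\Delta_p,\ v)=(b,\ (d^-,d^+),\ v).
\end{aligned}$$
Thus $w$ acts by exchanging the two copies. The relations
$$w^2=1,\qquad wt_uw=t_{\bar u},\qquad w\lambda_rw=\lambda_r^{-1}$$
therefore hold on $M$.

Let $\bar G$ be the quotient of $G$ by these relations, and keep the names $T^\pm,H,P^\pm$ for the images of those subgroups. Since $\bar G$ still acts on $M$, (16) still holds. Also $w\notin P^-$, because $(0,0,1)\cdot w=(1,0,0)$ and $E\ne0$. Conjugation by $w$ preserves $H$ and exchanges $P^+$ with $P^-$.

Put $\bar X=\bar G/P^-$, $o=P^-$ and $o'=wo$. Then $o\neq o'$, the stabilizers of these points are $P^-$ and $P^+$, and $w$ exchanges the two points. The pairs $\{go,go'\}$ again define an irreflexive relation, with charts $U_{o'}=T^+o$ and $U_o=T^-o'$.

Conjugation by $w$ exchanges the two rows of (17), so they define the same equivariant families. The verifications in §§4.3–4.4 now apply unchanged to the family $\bar X^A$ built from the algebras $E_A$. We obtain a Jordan geometry with pair $(E,E)$. It is a quotient of $X(E,E)$, and it is functorial for unital homomorphisms because these preserve $w$.

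Finally, $e\in U_{o'}$ and
$$(e,o)=(t_eo,\ wo')=t_et_{\bar e}\,(o,o').$$
So $(o,o',e)$ is pairwise transversal. Since $Q_e=\mathrm{id}$, the algebra of this triple is $E$. ∎
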